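\documentclass[superscriptaddress,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Asymptotically Exact Low-Frequency Dynamics of Boson-Fermion Mixtures of Atoms in a Toroidal Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Exact diagonalization for five bosons and five fermions on a ring has revealed a slow density oscillation which the Hartree-Fock approximation misses. We determine this oscillation rigorously in the limit of large and comparable particle numbers, with contact interactions of either sign, any mass ratio, and no truncation of the configuration space. A band of levels with spacing of order $1/N_{\text{b}}$ exists if and only if the direct and fermion-mediated interactions together exceed an explicit threshold. We obtain the band in closed form. Its moment of inertia is that of the bosons reduced by Leggett's superfluid fraction, and the fermions do not contribute to it even when they bind the bosons. After a weak deformation potential is removed, the deformation oscillates at the odd multiples of one frequency, with amplitudes given by the ground state of a quantum pendulum. The fermions follow the bosons with an explicit coefficient at all times. The derivation rests on an inequality, valid for finite particle numbers, which fixes level spacings of order $1/N_{\text{b}}$ from energy estimates of accuracy $o(N_{\text{b}})$.
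\end{abstract}
\maketitle
\newcommand{\rb}{\text{b}}
\newcommand{\rf}{\text{f}}
\newcommand{\fs}{f_{\text{s}}}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\ex}[1]{\langle #1 \rangle}

\section{Introduction \label{Sec-intro}}
Mean-field solutions of a finite quantum system often have less symmetry than its Hamiltonian. The exact spectrum then contains a band of closely spaced levels, and slow motion within the band restores the symmetry. Rotation of deformed nuclei is the classic example~\cite{RS}.

Ultra-cold atoms in a toroidal potential offer a clean version of this problem. Attractive bosons on a ring form a bright soliton above a critical coupling~\cite{KSU03}. In boson-fermion mixtures, the fermions mediate a further attraction, which can produce solitons even for repulsive bosons~\cite{Karpiuk,DeSalvo}.

Shibato and Nishimura~\cite{SN} studied the toroidal mixture after sudden removal of a weak deformation potential. They diagonalized a truncated Hamiltonian for five bosons and five fermions. Where the uniform Hartree-Fock (HF) state is unstable, they found a low-frequency oscillation of the bosons, absent in the HF dynamics, and a forced oscillation of the fermions. They interpreted the former as restoration of the rotational symmetry.

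More is known without fermions. Kanamoto, Saito, and Ueda~\cite{KSU05} found level spacings of order $1/N_{\rb}$ by diagonalization, and showed that a potential of order $N_{\rb}^{-2}$ localizes the soliton. The Bethe equations have been solved numerically for excited states of small systems~\cite{Sykes} and asymptotically for the ground state~\cite{Bethe}. In mean-field theory, rotation of the soliton has been studied~\cite{KSUrot}, and Leggett's formula for the superfluid fraction~\cite{Leggett} has been evaluated for it~\cite{FS}. Beyond mean-field theory, Leggett's argument gives only a one-sided bound, and the usual opposite bound is heuristic~\cite{PAM}.

In mathematical physics, the low-lying energies of mean-field bosons have been expanded in $1/N_{\rb}$ when the Hartree minimizer is unique~\cite{BPS}. For self-bound bosons in free space, the ground-state energy is known to order unity~\cite{BS}. The fermion-mediated interaction has been derived for smooth potentials in three dimensions when the fermions far outnumber the bosons~\cite{CMMP}. These results do not give the band on a ring, whose moment of inertia is not fixed by Galilean invariance.

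In the present paper, we derive the band and the dynamics from the full many-body Hamiltonian of the mixture, for large and comparable particle numbers. We prove that the low frequency is asymptotically
\begin{equation}
\Omega = \frac{\hbar}{2 N_{\rb} m_{\rb} R^{2} (1 - \fs)},
\label{Eq-main}
\end{equation}
where $\fs$ is the function of the two coupling constants given by Eqs.~(\ref{Eq-gamma}), (\ref{Eq-dn}), and (\ref{Eq-fs}). We also obtain the higher lines of the oscillation and their amplitudes for both species. To our knowledge, the band and the slow dynamics have not been proved before even for bosons alone.

The plan of the paper is the following. Section~\ref{Sec-form} gives the model and the inequality on which the work rests. Section~\ref{Sec-static} treats the low-lying states and the spectrum, and Sec.~\ref{Sec-dynamic} treats the dynamics. The results are discussed in Sec.~\ref{Sec-discussion} and summarized in Sec.~\ref{Sec-summary}. The energy estimates are proved in appendix~\ref{APP}.

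\section{Formulation \label{Sec-form}}
We define the model and the limit in Sec.~\ref{Sub-model} and the dynamics in Sec.~\ref{Sub-dyn}. In Sec.~\ref{Sub-scheme}, we derive relations which hold for finite particle numbers.

We set $\hbar = 1$ and measure energies in units of $1/(2 m_{\rb} R^{2})$, where $R$ is the toroidal radius. All angles are integrated with $d\theta/2\pi$, and a bar denotes the average over one angle. We write $\ex{A}_{\Psi} = \ex{\Psi|A|\Psi}$ also for unnormalized $\Psi$.

\subsection{Toroidal gases \label{Sub-model}}
Let $N \equiv N_{\rb}$ bosons have the angles $x_{i}$, and $n \equiv N_{\rf}$ spinless fermions the angles $y_{j}$. As in Ref.~\cite{SN}, $n$ is odd. Up to a constant, the Hamiltonian of that work is
\begin{equation}
H = T_{\rb} + T_{\rf} - \pi \gamma_{\rb} \Delta + H_{\text{bf}}
\end{equation}
with
\begin{gather}
T_{\rb} = - \sum_{i} \partial_{x_{i}}^{2}, \qquad
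T_{\rf} = - \mu \sum_{j} \partial_{y_{j}}^{2} - \mu \sum_{|k| < n/2} k^{2}, \qquad
\Delta = \frac{1}{N-1} \sum_{i<i'} \delta(x_{i} - x_{i'}), \\
H_{\text{bf}} = g \sum_{i,j} \left[ 2\pi \delta(x_{i} - y_{j}) - 1 \right] = g \sum_{q \ne 0} \rho^{\rb}_{-q} \rho^{\rf}_{q},
\end{gather}
where $\rho^{\rb}_{q} = \sum_{i} e^{i q x_{i}}$ and $\rho^{\rf}_{q} = \sum_{j} e^{i q y_{j}}$. In terms of the parameters of Ref.~\cite{SN},
\begin{equation}
\mu = \frac{m_{\rb}}{m_{\rf}}, \qquad
g = \frac{m_{\rb} R g_{\text{bf}}}{\pi}, \qquad
\gamma_{\rb} = \frac{g_{\text{bb}}}{g_{\text{bb}}^{(\text{c})}}, \qquad
g_{\text{bb}}^{(\text{c})} = - \frac{\pi}{2 m_{\rb} R (N-1)}.
\end{equation}

Throughout the paper, $N \to \infty$ with $\mu > 0$ fixed. We assume that $n/N$ has a finite positive limit, and that $\gamma_{\rb}$ and $g$ have finite limits, which may have either sign or vanish. We define
\begin{equation}
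\lambda = \lim \frac{g^{2} N}{\mu n}, \qquad
\gamma = \lim \gamma_{\rb} + 4 \lambda
= \lim \left[ \frac{g_{\text{bb}}}{g_{\text{bb}}^{(\text{c})}} + \frac{4 m_{\rb} m_{\rf} R^{2} N_{\rb}}{\pi^{2} N_{\rf}} g_{\text{bf}}^{2} \right].
\label{Eq-gamma}
\end{equation}
The letters $C$ and $c$ denote positive constants independent of $N$.

The total angular momentum $L_{\rb} + L_{\rf}$ is conserved. We denote the lowest energy at its eigen-value $L$ by $E_{L}$, and put $\Omega_{L} = E_{L} - E_{0}$.

\subsection{Quantum-mechanical dynamics \label{Sub-dyn}}
The initial state $\Phi$ is the normalized ground state of $H + H'$, where
\begin{equation}
H' = V_{\rb} \sum_{i} \cos x_{i} + V_{\rf} \sum_{j} \cos y_{j}, \qquad
N^{2} V_{\rb} \to - \kappa < 0, \qquad V_{\rf} = O(N^{-2}).
\label{Eq-pin}
\end{equation}
This is the scale on which the soliton becomes localized~\cite{KSU05}, and $\kappa$ is arbitrary. The potential is removed at $t = 0$, so that $\Psi(t) = e^{-i (H - E_{0}) t} \Phi$. The deformation parameters are
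\begin{equation}
d_{\alpha}(t) = N_{\alpha}^{-1} \, \text{Re} \ex{\rho^{\alpha}_{1}}_{\Psi(t)}, \qquad \alpha = \rb, \rf.
\end{equation}

\subsection{Calculational schemes \label{Sub-scheme}}
We first express excitation energies through the exact ground state. We then bound the angular momentum which a given excitation energy can carry.

\subsubsection{Ground-state representation}
For odd $n$, the normalized Fermi sea is the real function $S \propto \prod_{j<k} \sin[(y_{j} - y_{k})/2]$. We write $\Psi = F S$, where $F$ is symmetric in each species, and introduce the probability measure $d\nu = S^{2} dx \, dy$. Then
\begin{equation}
\ex{T_{\rf}}_{\Psi} = \mu \int |\nabla_{y} F|^{2} d\nu, \qquad
\ex{L_{\rf}^{2}}_{\Psi} = \int \Big| \sum_{j} \partial_{y_{j}} F \Big|^{2} d\nu \le \frac{n}{\mu} \ex{T_{\rf}}_{\Psi}.
\label{Eq-Tf}
\end{equation}

Consider $H$ on the connected region with one cyclic order of the fermions, with the Dirichlet condition on its boundary. By the Perron-Frobenius theorem, its lowest eigen-function is unique, and it is continuous and strictly positive inside. (The contact terms are derivatives of bounded functions up to constants, so that the Harnack inequality applies~\cite{GT}.) This function is therefore invariant under rotations, permutations of the bosons, and cyclic permutations of the fermions, which are even for odd $n$. Hence the ground state of the mixture has $L = 0$ and the form $\Psi_{0} = F_{0} S$, with $F_{0} > 0$ wherever $S \ne 0$.

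For any state $\Psi = f \Psi_{0}$ of finite energy, integration by parts gives the standard identity
\begin{equation}
\mathcal{E} \equiv \ex{H - E_{0}}_{\Psi} = \int \left( |\nabla_{x} f|^{2} + \mu |\nabla_{y} f|^{2} \right) F_{0}^{2} \, d\nu.
\label{Eq-gsr}
\end{equation}

\subsubsection{The loop inequality}
Trial functions in Eq.~(\ref{Eq-gsr}) bound $\Omega_{L}$ from above. For the opposite bound we decompose the current into closed loops, in the spirit of Thomson's principle for electric networks.

Let $\psi_{0} > 0$ and $f$ be functions on a circle with square-integrable derivatives. Put $\psi = f \psi_{0}$ and
\begin{equation}
\eta^{2} = \av{\psi_{0}^{2} |f'|^{2}}, \qquad
J = \av{\psi_{0}^{2} \, \text{Im} (f^{*} f')}, \qquad
M[\psi] = \Big( \av{|\psi|^{-2}} \Big)^{-1},
\end{equation}
with $M = 0$ if the average diverges. We claim that
\begin{equation}
|J| \le \eta \left[ \av{|\psi|^{2}} - M[\psi] + 4 \pi \eta \big( \av{|\psi|^{2}} \big)^{1/2} + 2 \pi^{2} \eta^{2} \right]^{1/2} + \pi \eta^{2}.
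\label{Eq-loop}
\end{equation}

Let $M_{0} = M[\psi_{0}]$. The Schwarz inequality gives $\av{|f'|} \le \eta / \sqrt{M_{0}}$, so that any two values of $f$ differ by at most $\pi \eta / \sqrt{M_{0}}$. In $J$, we write $\psi_{0}^{2} = M_{0} + (\psi_{0}^{2} - M_{0})$. In the first part, $f^{*}$ may be replaced by $f^{*} - f^{*}(0)$, and this part is at most $\pi \eta^{2}$ in modulus. The second part is at most $\eta \sqrt{Z}$, where
\begin{equation}
Z = \av{|f|^{2} (\psi_{0} - M_{0}/\psi_{0})^{2}}
\le \av{|\psi|^{2}} - 2 a_{-}^{2} + a_{+}^{2}
= \av{|\psi|^{2}} - a_{+}^{2} + 2 (a_{+} - a_{-})(a_{+} + a_{-}).
\end{equation}
Here $a_{+}$ and $a_{-}$ are the maximum and minimum of $\sqrt{M_{0}} |f|$. They obey $a_{+}^{2} \ge M[\psi]$, $a_{-}^{2} \le \av{|\psi|^{2}}$, and $a_{+} - a_{-} \le \pi \eta$, which proves Eq.~(\ref{Eq-loop}).

We apply Eq.~(\ref{Eq-loop}) to the restrictions of $F_{0}$ and $F = f F_{0}$ to random loops in the configuration space, for a normalized $\Psi$. The loops have the parameter $s \in [0, 2\pi]$, and the point at each fixed $s$ has the distribution $\nu$. The average over loops is denoted by $\mathbb{E}$, so that $\mathbb{E} \av{|\psi|^{2}} = 1$. By approximation with trigonometric polynomials, the chain rule holds on almost every loop.

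For the bosons, the loop is $x_{1} \to x_{1} + s$. Then $\ex{L_{\rb}} = N \mathbb{E} J$ and $\mathbb{E} \eta^{2} \le \mathcal{E}/N$.

For the fermions, one particle cannot go around the ring without crossing nodes. We use instead the fact that $S^{2}$ is the distribution of the eigen-angles of a Haar-distributed unitary $n \times n$ matrix $\mathcal{U}$~\cite{Forrester}. We keep $x$ fixed and take the eigen-angles $y_{j}(s)$ of
\begin{equation}
\mathcal{U}(s) = \mathcal{U} \, \text{diag}(e^{is}, 1, \dots, 1),
\end{equation}
which is again Haar-distributed. The path closes up to a permutation, under which $F$ and $F_{0}$ are invariant. Almost surely the angles never meet, because a degenerate eigen-value would give an eigen-vector of $\mathcal{U}$ with vanishing first component.

First-order perturbation theory gives $dy_{j}/ds = w_{j}$, the squared modulus of the first component of the $j$th eigen-vector. By unitary invariance, these components are distributed as those of a uniform unit vector in $\mathbb{C}^{n}$, independently of the angles. Thus $\mathbb{E} w_{j} = 1/n$ and $\mathbb{E} w_{j} w_{k} = (1 + \delta_{jk}) / [n(n+1)]$, and
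\begin{equation}
\ex{L_{\rf}} = n \mathbb{E} J, \qquad
\mathbb{E} \eta^{2} \le \frac{\mathcal{E}}{\mu n}, \qquad
\mathbb{E} \av{|\psi'|^{2}} = \frac{\ex{T_{\rf}/\mu + L_{\rf}^{2}}}{n(n+1)}.
\label{Eq-floop}
\end{equation}

Let $s_{\alpha} = \mathbb{E} M[\psi]$ for the loops of species $\alpha$, and put $\eta_{\rb}^{2} = \mathcal{E}/N$ and $\eta_{\rf}^{2} = \mathcal{E}/(\mu n)$. Averaging Eq.~(\ref{Eq-loop}) with the Schwarz inequality, we obtain
\begin{equation}
|\ex{L_{\alpha}}| \le N_{\alpha} \eta_{\alpha} \left[ \left( 1 - s_{\alpha} + 4 \pi \eta_{\alpha} + 2 \pi^{2} \eta_{\alpha}^{2} \right)^{1/2} + \pi \eta_{\alpha} \right].
\label{Eq-key}
\end{equation}
This holds for all $N$, odd $n$, and all couplings. In applying it, we shall need $s_{\alpha}$ only to leading order.

\section{Static properties \label{Sec-static}}
In Sec.~\ref{Sub-low}, we describe the states with small excitation energy per particle. In Sec.~\ref{Sub-band}, we combine this description with Eq.~(\ref{Eq-key}) to obtain the band.

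\subsection{Low-lying states \label{Sub-low}}
The relevant Hartree functional is
\begin{equation}
e[u] = \av{|u'|^{2}} - \frac{\gamma}{4} \av{|u|^{4}}, \qquad \av{|u|^{2}} = 1.
\end{equation}
Its minimizer $\phi$ is unique up to a phase and a rotation (Proposition 3.2 of Ref.~\cite{GLT} for $\gamma > 0$, and Jensen's inequality otherwise). For $\gamma \le 1$ it is $\phi = 1$. For $\gamma > 1$ it is
\begin{equation}
\phi(\theta) = \sqrt{\mathsf{K}/\mathsf{E}} \; \text{dn}\left( \mathsf{K} \theta / \pi \, | \, m \right), \qquad
\gamma = \frac{4}{\pi^{2}} \mathsf{K} \mathsf{E},
\label{Eq-dn}
\end{equation}
where $\mathsf{K}$ and $\mathsf{E}$ are the complete elliptic integrals with the parameter $m \in (0,1)$. Standard formulas for dn then give
\begin{equation}
\fs \equiv M[\phi] = (1-m) \frac{\mathsf{K}^{2}}{\mathsf{E}^{2}} < 1, \qquad
r_{q} \equiv \av{\phi^{2} \cos q\theta} = \frac{2q}{\gamma \sinh(\pi q \mathsf{K}'/\mathsf{K})} > 0
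\label{Eq-fs}
\end{equation}
for $q \ge 1$, with $\mathsf{K}' = \mathsf{K}(1-m)$. The number $\fs$ is Leggett's expression~\cite{Leggett,FS}. For $\gamma \le 1$ we have $\fs = 1$.

We call a sequence of normalized states {\it low-lying} if $\mathcal{E} = o(N)$. In appendix~\ref{APP}, we prove that every such sequence has the following three properties.

(S1) The kinetic energy obeys $\ex{T_{\rb} + T_{\rf}} \le C N$. Every subsequence has a further subsequence along which, for all $k$, the normalized $k$-boson density matrix converges in trace norm to $\int |\phi_{a}^{\otimes k} \rangle \langle \phi_{a}^{\otimes k}| \, d\varpi(a)$. Here $\phi_{a}(\theta) = \phi(\theta - a)$, and $\varpi$ is a probability measure.

(S2) The angular momentum of the fermions obeys $\ex{L_{\rf}^{2}} = o(N^{2})$.

(S3) For each fixed $q \ge 1$,
\begin{equation}
\ex{\rho^{\rf}_{q}} = - \frac{2g}{\mu n} \ex{\rho^{\rb}_{q}} + o(1).
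\label{Eq-S3}
\end{equation}

We draw two consequences. First, for $\gamma > 1$, we define the direction $\Theta$ of the soliton by $\rho^{\rb}_{1}/N = z e^{i\Theta}$ with $z \ge 0$. The convergence of all marginals in (S1) implies that the empirical distribution of the $x_{i}$ converges in law to $\phi_{a}^{2}$, with $a$ distributed by $\varpi$. Since $r_{1} > 0$, it follows for every continuous periodic function $\xi$ that
\begin{equation}
\frac{1}{N} \sum_{i} \xi(x_{i} - \Theta) \to \av{\phi^{2} \xi}
\label{Eq-lln}
\end{equation}
in probability under $|\Psi|^{2}$. In particular, $z \to r_{1}$ in probability, and
\begin{equation}
N^{-1} \ex{\rho^{\rb}_{q}} = r_{q} \ex{e^{i q \Theta}} + o(1).
\label{Eq-rho}
\end{equation}

Second, for every $\gamma$,
\begin{equation}
\liminf s_{\rb} \ge \fs, \qquad \lim s_{\rf} = 1.
\label{Eq-s}
\end{equation}

To prove the first relation, let $\Pi$ project the $x_{1}$ dependence onto $\phi(x_{1} - \Theta_{k})$, where $\Theta_{k} = \arg \sum_{i=2}^{k} e^{i x_{i}}$. This is a bounded $k$-boson operator. By (S1) and the law of large numbers, $\|(1-\Pi)\Psi\|$ tends to zero when $N \to \infty$ and then $k \to \infty$. For fixed values of the other coordinates, write $\Pi\Psi = A \phi(x_{1} - \Theta_{k})$ and $\varepsilon = \max_{x_{1}} |(1-\Pi)\Psi|$. Then $|\Psi| \ge (|A| - \varepsilon / \min\phi) \, \phi(x_{1} - \Theta_{k})$. Since $M$ is monotone and homogeneous of degree two,
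\begin{equation}
\sqrt{s_{\rb}} \ge \sqrt{\fs} \left( \|\Pi\Psi\| - \|\varepsilon\| / \min\phi \right).
\end{equation}
The Sobolev inequality on the circle gives $\|\varepsilon\|^{2} \le C \|(1-\Pi)\Psi\| (1 + \|\partial_{x_{1}} \Psi\|)$. The last factor is bounded by (S1), and the first relation follows.

On the fermion loops, we have
\begin{equation}
\av{|\psi|^{2}} \ge M[\psi] \ge \min |\psi|^{2} \ge \av{|\psi|^{2}} - 2\pi \Big( \av{|\psi|^{2}} \; \av{|\psi'|^{2}} \Big)^{1/2}.
\end{equation}
By Eq.~(\ref{Eq-floop}), (S1), and (S2), $\mathbb{E} \av{|\psi'|^{2}} \to 0$. This proves the second relation.

\subsection{Excitation energy spectra \label{Sub-band}}
Our first result is the following. {\it If $\gamma > 1$, then for every sequence of nonzero integers $L = o(N)$,}
\begin{equation}
\Omega_{L} = \frac{\omega L^{2}}{N} \left[ 1 + o(1) \right], \qquad \omega \equiv \frac{1}{1 - \fs},
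\label{Eq-band}
\end{equation}
{\it and the corresponding eigen-states have $\ex{L_{\rf}} = o(|L|)$. If $\gamma \le 1$, then $N \inf_{L \ne 0} \Omega_{L} \to \infty$.}

\subsubsection{The upper bound}
Let $\gamma > 1$. We attach a phase of Leggett's type~\cite{Leggett} to the moving soliton. Define the odd function $\xi$ by $\xi' = \omega (1 - \fs / \phi^{2})$. The definition of $\fs$ gives
\begin{equation}
\av{\xi'} = 0, \qquad \av{\phi^{2} \xi'} = 1, \qquad \av{\phi^{2} \xi'^{2}} = \omega,
\end{equation}
and the first relation makes $\xi$ periodic. Let $\zeta(z)$ be smooth, equal to $0$ for $z < r_{1}/4$ and to $1$ for $z > r_{1}/2$. We put
\begin{equation}
f_{L} = \zeta(z) e^{i L \tilde{\Theta}}, \qquad
\tilde{\Theta} = \Theta + \frac{1}{N} \sum_{i} \xi(x_{i} - \Theta).
\label{Eq-trial}
\end{equation}
The state $f_{L} \Psi_{0}$ has the angular momentum $L$, and its norm tends to unity. Furthermore,
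\begin{equation}
N \partial_{x_{i}} \tilde{\Theta} = \xi'(x_{i} - \Theta) + N (\partial_{x_{i}} \Theta) \Big[ 1 - \frac{1}{N} \sum_{i'} \xi'(x_{i'} - \Theta) \Big].
\end{equation}
On the support of $\zeta$, both $N \partial_{x_{i}} \Theta$ and $N \partial_{x_{i}} z$ are bounded. By Eq.~(\ref{Eq-lln}) for $\Psi_{0}$, the bracket and $\zeta'(z)$ tend to zero in probability, and $N^{-1} \sum_{i} \xi'(x_{i} - \Theta)^{2} \to \omega$. Thus Eq.~(\ref{Eq-gsr}) gives
\begin{equation}
N \ex{H - E_{0}}_{f_{L} \Psi_{0}} = [\omega + o(1)] L^{2} + o(1),
\label{Eq-upper}
\end{equation}
where the $o(1)$ terms do not depend on $L$.

\subsubsection{The lower bound}
For a low-lying sequence, $\eta_{\rb}$ and $\eta_{\rf}$ tend to zero. Equations~(\ref{Eq-key}) and (\ref{Eq-s}) then give
\begin{equation}
|\ex{L_{\rb}}| \le \left[ \sqrt{1 - \fs} + o(1) \right] \sqrt{N \mathcal{E}}, \qquad
|\ex{L_{\rf}}| \le o(1) \sqrt{N \mathcal{E}}.
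\label{Eq-lower}
\end{equation}

For $\gamma > 1$ and $L = o(N)$, the lowest eigen-states are low-lying by Eq.~(\ref{Eq-upper}). Adding the two inequalities proves Eq.~(\ref{Eq-band}), and the second one gives $\ex{L_{\rf}} = o(|L|)$. For $\gamma \le 1$, a subsequence with $L \ne 0$ and bounded $N \Omega_{L}$ would give $1 \le o(1)$. This completes the proof.

The same argument applies to any sequence of $L$ with bounded $N \Omega_{L}$. Hence, for $\gamma > 1$ and each fixed $L_{0}$,
\begin{equation}
\liminf_{N \to \infty} \inf_{|L| \ge L_{0}} N \Omega_{L} \ge \omega L_{0}^{2}.
\label{Eq-tight}
\end{equation}

\section{Dynamical properties \label{Sec-dynamic}}
We state the limiting dynamics in Sec.~\ref{Sub-res} and derive it in Sec.~\ref{Sub-der}.

\subsection{Results \label{Sub-res}}
For $\gamma > 1$, consider the quantum pendulum
\begin{equation}
h_{\text{p}} = - \omega \partial_{\theta}^{2} - \kappa r_{1} \cos\theta.
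\end{equation}
We denote its lowest eigen-value by $e_{\text{p}}$ and its normalized ground state, a Mathieu function, by $\sum_{L} \beta_{L} e^{i L \theta}$. The Perron-Frobenius theorem in the Fourier basis gives $\beta_{L} = \beta_{-L} > 0$.

Our second result is the following. {\it If $\gamma > 1$, then for each $q \ge 1$, uniformly for $\tau$ in bounded intervals,}
\begin{equation}
\frac{1}{N} \ex{\rho^{\rb}_{q}}_{\Psi(N\tau)} \to r_{q} \sum_{L = -\infty}^{\infty} \beta_{L} \beta_{L+q} \, e^{i q (2L+q) \omega \tau}.
\label{Eq-dyn}
\end{equation}
{\it In particular,}
\begin{equation}
d_{\rb}(N\tau) \to 2 r_{1} \sum_{L=0}^{\infty} \beta_{L} \beta_{L+1} \cos\left[ (2L+1) \omega \tau \right].
\label{Eq-db}
\end{equation}
{\it If $\gamma \le 1$, then $d_{\rb}(t) \to 0$ uniformly in $t$. In both cases, uniformly for all real $t$,}
\begin{equation}
N_{\rf} \, d_{\rf}(t) = - \frac{2 g N_{\rb}}{\mu N_{\rf}} \, d_{\rb}(t) + o(1).
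\label{Eq-df}
\end{equation}

In physical units, the lines in Eq.~(\ref{Eq-db}) lie at $\Omega, 3\Omega, 5\Omega, \dots$, with $\Omega$ given by Eq.~(\ref{Eq-main}).

\subsection{Derivation \label{Sub-der}}
Since $\|H'\| \le C/N$, we have $\ex{H - E_{0}}_{\Psi(t)} \le C/N$ at all times. Thus $\Psi(t_{N})$ is low-lying for every sequence of times $t_{N}$. Hence Eq.~(\ref{Eq-S3}) holds uniformly in $t$, and so does Eq.~(\ref{Eq-rho}) when $\gamma > 1$. This proves Eq.~(\ref{Eq-df}).

Let $\Phi_{L}$ be the component of $\Phi$ with the angular momentum $L$. If $\gamma \le 1$, the first result gives $\sum_{L \ne 0} \|\Phi_{L}\|^{2} \to 0$, and so $d_{\rb}(t) \to 0$ uniformly. From now on, $\gamma > 1$.

\subsubsection{The initial state}
By Eqs.~(\ref{Eq-S3}) and (\ref{Eq-rho}), every low-lying sequence obeys
\begin{equation}
N \ex{H'} = - \kappa r_{1} \ex{\cos\Theta} + o(1).
\label{Eq-Hp}
\end{equation}
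Since $\av{\phi^{2} \xi} = 0$, Eq.~(\ref{Eq-lln}) gives $\|(f_{L} - e^{i L \Theta}) \Psi_{0}\| \to 0$ for fixed $L$. We use finite sums of $\beta_{L} f_{L} \Psi_{0}$ as trial states, and obtain from Eqs.~(\ref{Eq-upper}) and (\ref{Eq-Hp})
\begin{equation}
\limsup N \ex{H + H' - E_{0}}_{\Phi} \le e_{\text{p}}.
\label{Eq-pup}
\end{equation}

Put $u_{L} = e^{-i L \Theta} \Phi_{L}$ and $a_{L} = \|u_{L}\|$. Multiplication by $e^{i\Theta}$ is unitary and raises $L$ by one, so that $\ex{e^{i q \Theta}}_{\Phi} = \sum_{L} \ex{u_{L+q} | u_{L}}$. Therefore
\begin{align}
N \ex{H + H' - E_{0}}_{\Phi}
&= \sum_{L} \left[ N \Omega_{L} a_{L}^{2} - \kappa r_{1} a_{L} a_{L+1} \right]
+ \sum_{L} N \ex{H - E_{L}}_{\Phi_{L}} \nonumber \\
&\quad + \kappa r_{1} \sum_{L} \left[ a_{L} a_{L+1} - \text{Re} \ex{u_{L+1} | u_{L}} \right] + o(1).
\label{Eq-split}
\end{align}
All terms of the second and third sums are nonnegative.

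By Eq.~(\ref{Eq-tight}), $\limsup \sum_{|L| \ge L_{0}} a_{L}^{2} \le C / L_{0}^{2}$. Hence every subsequence of $(a_{L})$ has a further subsequence which converges in $\ell^{2}$. By Eq.~(\ref{Eq-band}) and Fatou's lemma, the lower limit of the first sum is at least the expectation value of $h_{\text{p}}$ in the limit vector. Comparison with Eq.~(\ref{Eq-pup}) shows that this vector is $(\beta_{L})$ and that the other two sums tend to zero.

Because all $\beta_{L}$ are positive, the vanishing of the third sum implies $\| u_{L}/a_{L} - u_{L+1}/a_{L+1} \| \to 0$. Thus, for fixed $L$ and $q$,
\begin{equation}
\ex{u_{L+q} | u_{L}} \to \beta_{L} \beta_{L+q}, \qquad
N \ex{H - E_{L}}_{\Phi_{L}} \to 0.
\label{Eq-sat}
\end{equation}

\subsubsection{The time-development}
In the sector $L$, the operator $H - E_{L}$ is nonnegative. Since $|e^{-i\sigma} - 1|^{2} \le 2|\sigma|$,
\begin{equation}
\left\| \left( e^{-i (H - E_{L}) N \tau} - 1 \right) \Phi_{L} \right\|^{2} \le 2 |\tau| N \ex{H - E_{L}}_{\Phi_{L}} \to 0.
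\end{equation}
With Eq.~(\ref{Eq-band}) and the bound on the weight at large $|L|$, this gives
\begin{equation}
\Big\| \Psi(N\tau) - \sum_{L} e^{-i \omega L^{2} \tau} \Phi_{L} \Big\| \to 0
\label{Eq-norm}
\end{equation}
uniformly for bounded $\tau$. Equations~(\ref{Eq-rho}) and (\ref{Eq-sat}) now give Eq.~(\ref{Eq-dyn}). Combining the terms $L$ and $-L-1$ for $q = 1$ gives Eq.~(\ref{Eq-db}). No assumption about a gap above the band has been used.

\section{Discussion \label{Sec-discussion}}
We discuss the roles of the two species in Sec.~\ref{Sub-stat}, and the relation to the few-body calculation in Sec.~\ref{Sub-corr}.

\subsection{Effects of quantum statistics and interactions \label{Sub-stat}}
The threshold $\gamma = 1$ is a parabola in the plane of $g_{\text{bf}}$ and $g_{\text{bb}}$. It is the mean-field instability boundary of the uniform mixture~\cite{SN}, and we have shown that it is also the exact boundary for the existence of the band. Both $\Omega$ and the limit of $d_{\rb}$ are even in $g_{\text{bf}}$, while the limit of $N_{\rf} d_{\rf}$ is odd. The approximate symmetry between attraction and repulsion noticed in Ref.~\cite{SN} thus becomes exact.

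The slow oscillation does not require a boson-boson attraction. It also occurs for $g_{\text{bb}} > 0$ when the second term in Eq.~(\ref{Eq-gamma}) is large enough. The fermions then bind the soliton, and their deformation follows it according to Eq.~(\ref{Eq-df}). Nevertheless, they carry a vanishing share of its angular momentum.

The bosons do not rotate rigidly either. Expansion of Eqs.~(\ref{Eq-dn}) and (\ref{Eq-fs}) gives
\begin{equation}
1 - \fs \sim 4 (\gamma - 1) \quad (\gamma \downarrow 1), \qquad
\fs \sim \pi^{4} \gamma^{2} e^{-\pi^{2} \gamma / 2} \quad (\gamma \to \infty).
\end{equation}
The rigid value $1/(2 N_{\rb} m_{\rb} R^{2})$ is therefore approached for narrow solitons, but it is too small by an arbitrarily large factor near the threshold.

\subsection{Correlation effects \label{Sub-corr}}
Equation~(\ref{Eq-db}) has no line at zero frequency, whereas such a line dominates the HF dynamics of the soliton in Ref.~\cite{SN}. The initial deformation is not lost, however. By Eq.~(\ref{Eq-norm}), the whole many-body state reappears rotated by $\pi$ at the time $\pi/\Omega$, and returns at $2\pi/\Omega$.

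Figure~3(d) of Ref.~\cite{SN} has $N_{\rb} = 5$, $m_{\rb} = 1$, $R = 10$, $g_{\text{bf}} = 0$, and $\gamma = 3/2$, and its potential corresponds to $\kappa = 5$. For this $\gamma$, our formulas give $m \approx 0.989$ and $\fs \approx 0.144$, so that $\Omega \approx 0.00117$ and $3\Omega \approx 0.0035$. The major and minor peaks reported there lie at $0.0012$ and $0.0032$. This comparison is only indicative, because we have not estimated the corrections at $N_{\rb} = 5$.

\section{Summary and perspective \label{Sec-summary}}
We have determined the slow dynamics of toroidal boson-fermion mixtures for large and comparable particle numbers.

In Sec.~\ref{Sec-form}, we bounded the angular momentum of each species by the excitation energy, using closed loops in the configuration space. In Sec.~\ref{Sec-static}, this bound was matched by a trial state, which gave the threshold and the band. In Sec.~\ref{Sec-dynamic}, we obtained the frequencies and amplitudes of the bosonic oscillation and the forced response of the fermions.

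The derivation gives no rate of convergence, and it does not determine the size of the gap at $\gamma = 1$. It also leaves open even $N_{\rf}$, for which the positivity of the ground state is lost, and deformation potentials much stronger than $N_{\rb}^{-2}$. Since Eq.~(\ref{Eq-key}) does not depend on the form of the interactions, it may also be useful for dipolar gases on a ring.

\appendix
\section{Elimination of the fermions \label{APP}}
Here we prove (S1)--(S3). We complete one square for long waves and another for short waves. Completion of a square is also the basis of Ref.~\cite{CMMP}, in a different regime.

Put $H_{0} = T_{\rb} + T_{\rf}$ and $\|\Psi\|_{*}^{2} = \ex{H_{0} + N}_{\Psi}$. A quadratic form is {\it negligible} if it is bounded by $o(1) \|\Psi\|_{*}^{2}$ uniformly in $\Psi$, and $\simeq$ denotes equality up to such a form. It suffices to prove the estimates for trigonometric polynomials $\Psi$. We write
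\begin{equation}
\ell = \ln N, \qquad q_{\text{c}} = \ell^{10}, \qquad U_{q} = g \rho^{\rb}_{-q}, \qquad
H_{\text{bf}} = \sum_{k \ne k'} U_{k-k'} c_{k}^{\dagger} c_{k'},
\end{equation}
where $c_{k}$ annihilates a fermion of momentum $k$. Note that $|U_{q}| \le C N$.

\subsection{Basic estimates}
Let $P$ be the density of $x_{1} - x_{2}$ under $|\Psi|^{2}$, and let $t = \ex{1 + T_{\rb}/N}_{\Psi}$. We have $\av{P} = \|\Psi\|^{2}$ and $\av{|(\sqrt{P})'|^{2}} \le t$. The Sobolev inequality gives $\max P \le C \|\Psi\| \sqrt{t}$, and hence $\av{P'^{2}} \le C t^{2}$. The Fourier coefficients of $N(N-1)P$ are $\ex{|\rho^{\rb}_{q}|^{2} - N}$. Therefore, for $Q \ge 1$,
\begin{equation}
0 \le \ex{\Delta} \le C \sqrt{N} \|\Psi\| \ex{T_{\rb} + N}^{1/2}, \qquad
\sum_{|q| > Q} \left| \ex{|\rho^{\rb}_{q}|^{2} - N} \right| \le \frac{C N}{\sqrt{Q}} \|\Psi\|_{*}^{2}.
\label{A-b}
\end{equation}

We use $p$ for momenta with $|p| > n/2$ and $h$ for those with $|h| < n/2$. Then
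\begin{equation}
T_{\rf} = \sum_{p} \epsilon_{p} c_{p}^{\dagger} c_{p} + \sum_{h} \epsilon_{h} c_{h} c_{h}^{\dagger}, \qquad
\epsilon_{k} = \mu \left| k^{2} - \frac{n^{2}}{4} \right| \ge c N \left| |k| - \frac{n}{2} \right|.
\end{equation}
The $j$th smallest $\epsilon_{k}$ is at least $c N j$, and $\epsilon_{k} \ge c k^{2}$ for $|k| \ge n$. It follows that
\begin{equation}
\sum_{k} \frac{1}{\epsilon_{k}} \le \frac{C \ell}{N}, \qquad
\sum_{p,h} \frac{1}{\epsilon_{p} + \epsilon_{h}} \le C,
\label{A-sum1}
\end{equation}
and that $b_{q} \equiv \sum_{k} (\epsilon_{k} \epsilon_{k+q})^{-1}$ obeys
\begin{equation}
b_{q} \le \frac{C}{N^{2}}, \qquad
\sum_{q} b_{q} \le \frac{C \ell^{2}}{N^{2}}, \qquad
\sum_{|q| > N \ell^{2}} b_{q} \le \frac{C}{N^{2} \ell}.
\label{A-sum2}
\end{equation}

The number $\mathcal{N}$ of particles and holes obeys $T_{\rf} \ge c N \mathcal{N}^{2}$. The particle-particle and hole-hole parts of $\rho^{\rf}_{q} \Psi$ each have norm at most $\|\mathcal{N} \Psi\|$, and at most $2|q|$ other terms remain. Hence
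\begin{equation}
\|\rho^{\rf}_{q} \Psi\| \le C |q| N^{-1/2} \|\Psi\|_{*} \qquad (q \ne 0).
\label{A-f}
\end{equation}

\subsection{Negligible parts of the interaction}
We call a pair $(p,h)$ {\it far} if both $\epsilon_{p}$ and $\epsilon_{h}$ exceed $N^{3/2}$. Such a pair has $|p-h| \ge c \sqrt{N} > q_{\text{c}}$ for large $N$. We show that
\begin{equation}
H_{\text{bf}} \simeq W + B + B^{\dagger}, \qquad
W = \sum_{0 < |q| \le q_{\text{c}}} U_{q} \rho^{\rf}_{q}, \qquad
B^{\dagger} = \sum_{\text{far}} U_{p-h} c_{p}^{\dagger} c_{h}.
\label{A-red}
\end{equation}

Let $D$ be the sum of the particle-particle and hole-hole terms with momentum transfer $q$ in a symmetric set $\mathcal{S}$. It obeys the two bounds
\begin{gather}
|\ex{\Psi'|D|\Psi}|^{2} \le C \ex{T_{\rf}}_{\Psi'} \sum_{q \in \mathcal{S}} b_{q} \| U_{q} T_{\rf}^{1/2} \Psi \|^{2},
\label{A-D1} \\
|\ex{D}_{\Psi}|^{2} \le C \ex{T_{\rf}}_{\Psi} \frac{\ell}{N} \sum_{q \in \mathcal{S}} \| U_{q} \Psi \|^{2}.
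\label{A-D2}
\end{gather}
The first is the Schwarz inequality for $\sum_{p,p'} \|c_{p} \Psi'\| \|U_{p-p'} c_{p'} \Psi\|$ at fixed $x$ with the weights $\epsilon_{p} \epsilon_{p'}$, and likewise for holes. For the second, let $\Gamma$ be the one-body density matrix of the normalized fermion state at fixed $x$. Since $0 \le \Gamma \le 1$, we have the known inequality~\cite{FLLS}
\begin{equation}
\sum_{k \ne k'} \epsilon_{k} |\Gamma_{kk'}|^{2} \le \sum_{k} \epsilon_{k} \Gamma_{kk} (1 - \Gamma_{kk}) \le \ex{T_{\rf}}.
\end{equation}
The Schwarz inequality, Eq.~(\ref{A-sum1}), and integration over $x$ then give Eq.~(\ref{A-D2}).

For $\mathcal{S} = \{ |q| > N \ell^{2} \}$, Eqs.~(\ref{A-sum2}) and (\ref{A-D1}) give $|\ex{D}| \le C \ell^{-1/2} \ex{T_{\rf}}$. For $\mathcal{S} = \{ q_{\text{c}} < |q| \le N \ell^{2} \}$, we split $\Psi$ into $\Psi_{-}$ with $T_{\rf} \le N \ell^{4}$ and $\Psi_{+}$ with $T_{\rf} > N \ell^{4}$. We use Eq.~(\ref{A-D1}) for the terms containing $\Psi_{-}$ and Eq.~(\ref{A-D2}) for the remaining term. By Eq.~(\ref{A-b}),
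\begin{gather}
\sum_{\mathcal{S}} b_{q} \| U_{q} T_{\rf}^{1/2} \Psi_{-} \|^{2} \le C \ell^{6} \|\Psi\|^{2} + C \ell^{-1} \|\Psi\|_{*}^{2}, \\
\frac{\ell}{N} \sum_{\mathcal{S}} \| U_{q} \Psi_{+} \|^{2} \le C N \ell^{3} \|\Psi_{+}\|^{2} + C \ell^{-4} \|\Psi\|_{*}^{2} \le C \ell^{-1} \|\Psi\|_{*}^{2}.
\end{gather}
Thus all particle-particle and hole-hole terms with $|q| > q_{\text{c}}$ are negligible.

Next, let $\mathcal{P}$ be any set of pairs with $|p-h| > q_{\text{c}}$, and put $\sigma = \sum_{\mathcal{P}} (\epsilon_{p} + \epsilon_{h})^{-1}$. Then
\begin{equation}
\Big| \sum_{\mathcal{P}} \ex{\Psi'| U_{p-h} c_{p}^{\dagger} c_{h} |\Psi} \Big|^{2}
\le C \ex{T_{\rf}}_{\Psi'} \sum_{\mathcal{P}} \frac{\|U_{p-h} \Psi\|^{2}}{\epsilon_{p} + \epsilon_{h}}
\le C \|\Psi'\|_{*}^{2} \left[ \sigma N \|\Psi\|^{2} + \ell^{-4} \|\Psi\|_{*}^{2} \right].
\label{A-ph}
\end{equation}
For the pairs with $\epsilon_{p} \ge \epsilon_{h}$, the first step follows by moving $c_{p}^{\dagger}$ onto $\Psi'$ and using $\| \sum_{h} U_{p-h} c_{h} \Psi \|^{2} \le \sum_{h} \|U_{p-h} \Psi\|^{2}$. For the other pairs, particles and holes exchange their roles. The second step follows from Eqs.~(\ref{A-b}) and (\ref{A-sum1}).

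At most $C \sqrt{N}$ momenta have $\epsilon_{k} \le N^{3/2}$. The pairs which are not far therefore have $\sigma \le C \ell / \sqrt{N}$ and are negligible. This proves Eq.~(\ref{A-red}).

\subsection{Short waves}
Let $H_{<} = H_{0} - \pi \gamma_{\rb} \Delta + W$. We split $\Psi$ into $\Psi_{1}$ with $H_{0} \le N^{5/4}$ and $\Psi_{2}$ with $H_{0} > N^{5/4}$, so that $\sqrt{N} \|\Psi_{2}\| \le N^{-1/8} \|\Psi\|_{*}$.

The matrix elements of $\Delta$ involving $\Psi_{2}$ are negligible by Eq.~(\ref{A-b}) and the Schwarz inequality. Those of $W$ are negligible because Eq.~(\ref{A-f}) gives $\|W \Psi\| \le C q_{\text{c}}^{2} \sqrt{N} \|\Psi\|_{*}$ for every $\Psi$. Hence
\begin{equation}
\ex{H_{<}}_{\Psi} \simeq \ex{H_{<}}_{\Psi_{1}} + \ex{H_{0}}_{\Psi_{2}}.
\label{A-loc}
\end{equation}
Moreover, $\ex{B}_{\Psi_{2}}$ is negligible by Eq.~(\ref{A-ph}) with $\sigma \le C$, and $B \Psi_{1} = 0$. With $\Xi = - H_{0}^{-1} B^{\dagger} \Psi_{1}$, we obtain
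\begin{equation}
\ex{H}_{\Psi} \simeq \ex{H_{<}}_{\Psi_{1}} + \ex{H_{0}}_{\Psi_{2} - \Xi} - \ex{H_{0}}_{\Xi}.
\label{A-sq1}
\end{equation}

The state $\Psi_{1}$ contains no particle or hole with $\epsilon_{k} > N^{3/2}$. Different far pairs in $B^{\dagger} \Psi_{1}$ therefore lie in orthogonal invariant subspaces of $H_{0}$, and their norms are $\|U_{p-h} \Psi_{1}\|$. Put $A_{ph} = \epsilon_{p} + \epsilon_{h} + (p-h)^{2} > N^{3/2}$. The boson momenta in $\Psi_{1}$ are at most $N^{5/8}$. On the term $(p,h)$, the operator $H_{0}$ thus differs from $A_{ph}$ by at most $N^{5/4} + 2 |p-h| N^{5/8}$, which is $o(A_{ph})$ uniformly. Equations~(\ref{A-b}) and (\ref{A-sum1}) then give
\begin{equation}
\ex{H_{0}}_{\Xi} = [1 + o(1)] \sum_{\text{far}} \frac{\|U_{p-h} \Psi_{1}\|^{2}}{A_{ph}} \simeq N e_{N} \|\Psi_{1}\|^{2}, \qquad
e_{N} \equiv \sum_{\text{far}} \frac{g^{2}}{A_{ph}} \le C.
\label{A-pol}
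\end{equation}
The short waves thus contribute a self-energy which does not depend on the state.

By Eq.~(\ref{Eq-Tf}), the plane-wave components of $\Psi_{1}$ have $L_{\rf}^{2} \le C N^{9/4}$. Those of $\Xi$ therefore have $L_{\rf}^{2} \le 2 (p-h)^{2} + C N^{9/4} \le C N^{3/4} H_{0}$, so that
\begin{equation}
\ex{L_{\rf}^{2}}_{\Xi} \le C N^{3/4} \|\Psi_{1}\|_{*}^{2}.
\label{A-LXi}
\end{equation}

\subsection{Long waves}
We have $\partial_{y_{j}} \ln S^{2} = i \sum_{k \ne j} (z_{j} + z_{k}) / (z_{j} - z_{k})$ with $z_{j} = e^{i y_{j}}$. Integration by parts and symmetrization in $j$ and $k$ give, for $q \ge 1$,
\begin{equation}
- \sum_{j} \int e^{i q y_{j}} \partial_{y_{j}} |F|^{2} \, d\nu = \ex{G_{q}}_{\Psi}, \qquad
G_{q} = i n \rho^{\rf}_{q} + i \sum_{k=1}^{q-1} \rho^{\rf}_{k} \rho^{\rf}_{q-k}.
\label{A-G}
\end{equation}
This is the loop equation of the unitary ensemble. It holds for negative indices with $G_{-q} = G_{q}^{*}$.

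We introduce a real field $v$, which depends on the boson positions, and a nonnegative form $\mathcal{D}$:
\begin{gather}
v(y) = \sum_{0 < |q| \le q_{\text{c}}} v_{q} e^{iqy}, \qquad v_{q} = - \frac{i \, \text{sgn}(q) \, U_{q}}{\mu n}, \\
\mathcal{D}[\Psi] = \mu \sum_{j} \int \left| \partial_{y_{j}} F - v(y_{j}) F \right|^{2} d\nu
= \Big\langle T_{\rf} + \mu \sum_{q} v_{q} G_{q} + \mu \sum_{j} v(y_{j})^{2} \Big\rangle_{\Psi}.
\end{gather}
Since $|v_{q}| \le C$, Eq.~(\ref{A-f}) shows that $\mu \sum_{q} v_{q} G_{q} \simeq W$ and $\sum_{j} v(y_{j})^{2} \simeq n \sum_{q} |v_{q}|^{2}$. In both cases the error is at most $C q_{\text{c}}^{4} N^{-1} \|\Psi\|_{*}^{2}$.

We also have $\sum_{q \ne 0} (|\rho^{\rb}_{q}|^{2} - N) = (N-1)(4\pi\Delta - N)$, and Eq.~(\ref{A-b}) controls the terms with $|q| > q_{\text{c}}$. Therefore $\mu \sum_{j} v(y_{j})^{2} \simeq \lambda (4\pi\Delta - N)$, and
\begin{equation}
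\ex{H_{<}}_{\Psi} \simeq \ex{H_{\text{eff}} + \lambda N}_{\Psi} + \mathcal{D}[\Psi], \qquad
H_{\text{eff}} \equiv T_{\rb} - \pi \gamma \Delta.
\label{A-sq2}
\end{equation}

Equation~(\ref{A-b}) gives $T_{\rb} \le 2 H_{\text{eff}} + C N$, and the definition of $\mathcal{D}$ gives $\ex{T_{\rf}} \le 2 \mathcal{D} + 2 \mu \sum_{j} \ex{v(y_{j})^{2}}$. The lowest eigen-value $E_{\text{eff}}$ of $H_{\text{eff}}$ is $O(N)$. For large $N$, we thus have
\begin{equation}
\|\Psi\|_{*}^{2} \le C \left\{ \ex{H_{\text{eff}} - E_{\text{eff}} + N}_{\Psi} + \mathcal{D}[\Psi] \right\}.
\label{A-coer}
\end{equation}

\subsection{Proof of (S1)--(S3)}
We first treat $H_{\text{eff}}$ by the method of Ref.~\cite{LNR}. Take any boson states, possibly mixed, with $\ex{H_{\text{eff}}} \le N e[\phi] + o(N)$. Their kinetic energy per particle is bounded, so that all reduced density matrices converge in trace norm along a subsequence. By the quantum de Finetti theorem~\cite{HM}, the limits are $\int |u^{\otimes k} \rangle \langle u^{\otimes k}| \, d\varpi(u)$ for one probability measure on normalized orbitals.

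The energy per particle is the expectation value of the semibounded two-body operator $-[\partial_{x_{1}}^{2} + \partial_{x_{2}}^{2} + \pi \gamma \delta(x_{1} - x_{2})]/2$. Lower semicontinuity gives $\liminf \ex{H_{\text{eff}}}/N \ge \int e[u] \, d\varpi(u)$. Hence $\varpi$ is carried by the minimizers $\phi_{a}$. Since $\phi^{\otimes N}$ has the energy $N e[\phi]$, we also obtain $E_{\text{eff}} = N e[\phi] + o(N)$.

Next we combine Eqs.~(\ref{A-sq1}), (\ref{A-pol}), and (\ref{A-sq2}) into
\begin{equation}
\ex{H}_{\Psi} \simeq \tilde{E} \|\Psi\|^{2} + \mathcal{A}, \qquad
\mathcal{A} \equiv \ex{H_{\text{eff}} - E_{\text{eff}}}_{\Psi_{1}} + \mathcal{D}[\Psi_{1}] + \ex{H_{0}}_{\Psi_{2} - \Xi},
\label{A-final}
\end{equation}
where $\tilde{E} = E_{\text{eff}} + N (\lambda - e_{N})$. The three terms of $\mathcal{A}$ are nonnegative. Equations~(\ref{A-pol}) and (\ref{A-coer}) give $\|\Psi\|_{*}^{2} \le C (\mathcal{A} + N \|\Psi\|^{2})$.

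To see that $\mathcal{A} = o(N)$ can be reached, let $\vartheta$ be a periodic primitive of the mean value of $v(y)$ in $\phi^{\otimes N}$. Take the normalized state $\chi \propto \phi^{\otimes N} S \exp \sum_{j} \vartheta(y_{j})$. In this state, $v(y)$ is an average of $N$ independent variables bounded by $C q_{\text{c}}$, so that $\mathcal{D}[\chi] \le C q_{\text{c}}^{2}$. Hence $\|\chi\|_{*}^{2} \le C N$ by Eq.~(\ref{A-coer}). Equations~(\ref{A-loc}) and (\ref{A-sq2}) then show that the first two terms of $\mathcal{A}$ are $o(N)$ for $\Psi_{1} = \chi_{1}$. The choice $\Psi_{2} = \Xi$ removes the third term, and the norm of this state tends to unity.

Thus $E_{0} = \tilde{E} + o(N)$, and every low-lying sequence obeys
\begin{equation}
\mathcal{A} = o(N), \qquad \|\Psi\|_{*}^{2} \le C N, \qquad \|\Psi_{2}\| \to 0.
\end{equation}
Property (S1) follows by applying the de Finetti argument above to $\Psi_{1} / \|\Psi_{1}\|$.

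For (S2), we write $\Psi = \Psi_{1} + \Xi + (\Psi_{2} - \Xi)$. By the definition of $\mathcal{D}$ and Eq.~(\ref{A-f}),
\begin{equation}
\|L_{\rf} \Psi_{1}\| \le \sqrt{n \mathcal{D}[\Psi_{1}] / \mu} + \Big\| \sum_{q} v_{q} \rho^{\rf}_{q} \Psi_{1} \Big\| = o(N).
\end{equation}
The other two parts contribute $o(N)$ by Eqs.~(\ref{A-LXi}) and (\ref{Eq-Tf}).

For (S3), we put $F = \Psi_{1}/S$ in Eq.~(\ref{A-G}) and obtain
\begin{equation}
\Big\langle G_{q} + 2 \sum_{j} e^{i q y_{j}} v(y_{j}) \Big\rangle_{\Psi_{1}}
= - 2 \sum_{j} \int e^{i q y_{j}} \, \text{Re} \left\{ F^{*} \left[ \partial_{y_{j}} F - v(y_{j}) F \right] \right\} d\nu.
\end{equation}
The right side is at most $2 \sqrt{n \mathcal{D}[\Psi_{1}] / \mu} = o(N)$ in modulus. By Eq.~(\ref{A-f}), the left side is $n \ex{i \rho^{\rf}_{q} + 2 v_{-q}}_{\Psi_{1}} + O(q_{\text{c}}^{2})$. Since $v_{-q} = i g \rho^{\rb}_{q} / (\mu n)$, this is Eq.~(\ref{Eq-S3}) for $\Psi_{1}$. Finally, Eq.~(\ref{A-f}) and $\|\Psi_{2}\| \to 0$ allow us to replace $\Psi_{1}$ by $\Psi$.

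\end{document}
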